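# The satisfiability fingerprints of CTL and CTL\* under exclusive-or

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classification of satisfiability for CTL and CTL\* along Post's lattice has left one case open since 2009: formulas whose only Boolean connective is exclusive-or. We settle it for all sets of temporal operators, each operator taken with its dual. In CTL, exclusive-or is as hard as all Boolean connectives together, unless next is the only operator. In particular, CTL remains EXPTIME-complete. In CTL\*, the problem is PSPACE-complete with next, EXPTIME-complete with future (with or without next), and 2EXPTIME-complete with until.

## 1 Introduction

CTL and CTL\* are the standard logics for the branching behaviour of programs. Their satisfiability problems are complete for EXPTIME and 2EXPTIME, and a long line of work asks which parts of the syntax cause this. One restricts the temporal operators and, following Post's lattice of clones, the Boolean connectives. Lewis [12] began this programme for propositional logic. It was carried over to modal logic [8], to LTL [1], and by Meier, Mundhenk, Thomas and Vollmer [14] to CTL and CTL\*. Lück [13] gave tight bounds for all operator fragments of CTL. For model checking, Krebs, Meier and Mundhenk [10] call the resulting profile of an operator its *fingerprint*.

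The temporal classifications share one gap, the *affine* clones generated by $\oplus$ with or without the constant $\top$. These are the two clones left open in [1, 14], and a recent survey still lists the gap for LTL [2]. An affine formula has no evident way of imposing two requirements at once. Indeed, Hemaspaandra, Schnoor and Schnoor [8] decide affine satisfiability for the next operator of CTL in polynomial time. The closest lower bound is the recent NP-hardness result of Krebs and Meier [9] for affine modal logic over S5 frames. Description logic with general axioms has also been classified [15], but there global implications are part of the input.

We close the gap for branching time. Figure 1 shows the result.

| Logic | Operators | Affine satisfiability |
|---|---|---|
| CTL | $\emptyset$, $\{\mathsf{EX}\}$ | in P [8] |
| CTL | $\{\mathsf{EF}\}$, $\{\mathsf{EG}\}$, $\{\mathsf{EX},\mathsf{EG}\}$ | PSPACE-complete |
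| CTL | every other set | EXPTIME-complete |
| CTL\* | $\emptyset$ | in P |
| CTL\* | $\{\mathsf X\}$ | PSPACE-complete |
| CTL\* | $\{\mathsf F\}$, $\{\mathsf X,\mathsf F\}$ | EXPTIME-complete |
| CTL\* | every set containing $\mathsf U$ | 2EXPTIME-complete |

*Fig. 1. Overview of the results. They hold with and without $\top$.*

Most lower bounds come from a general method that removes conjunction from state formulas. It cannot extend to all path formulas. With all connectives, the $\{\mathsf X,\mathsf F\}$-fragment of CTL\* is 2EXPTIME-complete [14], whereas we decide its affine version in EXPTIME. The reason is that an affine formula over $\mathsf X$ and $\mathsf F$ can be monitored deterministically with polynomially many bits.

Section 2 fixes notation. Section 3 treats CTL, Section 4 treats CTL\*, and Section 5 concludes. The Appendix contains the proofs for the remaining single operators and removes the constant $\top$.

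## 2 Preliminaries

### 2.1 The Logics CTL and CTL\*

Formulas of CTL\* are built from atoms and $\top$ with the connectives $\oplus,\land$, the path quantifiers $\mathsf A,\mathsf E$, and the temporal operators $\mathsf X,\mathsf F,\mathsf G,\mathsf U,\mathsf R$. They have the usual semantics over Kripke models with a total transition relation. In CTL, each temporal operator is paired with a quantifier, and we write binary operators in infix form. We admit infinite models, which is harmless because both logics have the finite model property. Both logics are invariant under bisimulation.

We write $+$ for $\oplus$, $\neg\alpha$ for $\top+\alpha$, and $0$ for $p+p$. The connectives $\lor,\to,\leftrightarrow$ are abbreviations that duplicate no argument. A formula is *affine* if it does not contain $\land$. Its size is its length as a string. In a given model, we identify a state formula with the set of states that satisfy it.

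As in [13], every operator comes with its dual. A fragment of CTL is therefore given by a set $T\subseteq\{\mathsf{EX},\mathsf{EF},\mathsf{EG},\mathsf{EU},\mathsf{AU}\}$. A fragment of CTL\* is given by a set $T\subseteq\{\mathsf X,\mathsf F,\mathsf U\}$ and has both path quantifiers.

> **Problem:** $\text{CTL-SAT}(T,B)$, respectively $\text{CTL}^*\text{-SAT}(T,B)$.
> **Input:** A state formula with operators from $T$ and connectives from the finite set $B$.
> **Question:** Does it hold in some state of some Kripke model?

Call $B$ an *affine base* if it generates the same clone as $\{\oplus\}$ or $\{\oplus,\top\}$. Each function in such a base is a sum of distinct arguments and a constant, so upper bounds for $\{\oplus,\top\}$ apply to $B$. Conversely, $B$ defines $0$ and contains a function with two essential arguments. Setting the other arguments to $0$ gives $x+y$ or $x+y+\top$, and two applications of the latter give $x+y$. Nothing is duplicated, so lower bounds for $\{\oplus\}$ apply to $B$. We use $\top$ freely and remove it in Section 6.5.

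### 2.2 Computational Complexity

All reductions are polynomial-time many-one reductions. We use the following results.

**Theorem 1.**

1. [13] For $T\ne\emptyset$, $\text{CTL-SAT}(T,\{\land,\neg\})$ is PSPACE-complete if $T=\{\mathsf{EF}\}$ or $T\subseteq\{\mathsf{EX},\mathsf{EG}\}$, and EXPTIME-complete otherwise. The upper bounds hold for every $B$.
2. [8] $\text{CTL-SAT}(\{\mathsf{EX}\},\{\oplus,\top\})$, that is, affine satisfiability in the modal logic KD, is in P.
3. [4, 16] Satisfiability for CTL\* is 2EXPTIME-complete. The algorithm is doubly exponential in the number of distinct subformulas, so it applies to every $B$.

We also reduce from QBF, the PSPACE-complete truth problem for formulas $Q_1x_1\cdots Q_nx_n\,\Gamma$ with a set $\Gamma$ of clauses. Such a formula is true iff it has a *strategy tree*. Each node at depth $i\geq1$ of this tree chooses a literal of $x_i$. A node at depth $i-1$ has children for both literals if $x_i$ is universal, and for one of them otherwise. Every branch satisfies $\Gamma$.

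## 3 Computation Tree Logic CTL

**Theorem 2.** Let $B$ be an affine base. Then $\text{CTL-SAT}(T,B)$ is

1. in P if $T\subseteq\{\mathsf{EX}\}$,
2. PSPACE-complete if $T$ is $\{\mathsf{EF}\}$, $\{\mathsf{EG}\}$ or $\{\mathsf{EX},\mathsf{EG}\}$, and
3. EXPTIME-complete otherwise.

### 3.1 Existential Until EU, and Future EF with a Second Operator

A *system* is a finite set of equations $\alpha=\beta$ between affine state formulas. We identify an equation with the formula $\alpha+\beta$, which is true exactly where the equation fails. We first turn a system into a single formula, and then express conjunction by a system.

Let $(W,\le)$ be a preorder. Put ${\uparrow}w=\{u\mid w\le u\}$ and $\Diamond Z=\{w\mid {\uparrow}w\cap Z\neq\emptyset\}$. For $q,N_1,\dots,N_m\subseteq W$ define
$$Y=\Diamond q+\Diamond(q+\Diamond q),\qquad \Phi_0=Y+\Diamond Y,\qquad \Phi_j=\Diamond N_j+\Diamond(N_j+\Phi_{j-1}).$$
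Since $\Phi_{j-1}$ occurs only once in $\Phi_j$, the expression $\Phi_m$ has linear size.

**Lemma 3.**

1. If $\Phi_m\ne\emptyset$, then there is a $v\in q$ such that all $N_j$ vanish on ${\uparrow}v$.
2. Suppose that ${\uparrow}r=\{r\}\cup{\uparrow}v$ with $r\notin{\uparrow}v$, that $q\cap{\uparrow}r=\{v\}$, and that no other element of ${\uparrow}v$ is $\le v$. If all $N_j$ vanish on ${\uparrow}v$, then $r\in\Phi_m$.

*Proof.* (1) We have $Y=\Diamond q\setminus\Diamond(\Diamond q\setminus q)$, so $Y\subseteq q$. Let $v\in Y$. Every element of ${\uparrow}v$ that lies in $\Diamond q$ lies in $Y$. Hence $\Phi_0=\Diamond Y\setminus Y$ vanishes on ${\uparrow}v$. If $\Phi_{j-1}$ vanishes on ${\uparrow}v$, then the two summands of $\Phi_j$ agree there. So all $\Phi_j$ vanish on ${\uparrow}v$.

We show by induction on $j$ that for each $w\in\Phi_j$ there is a $v\in Y\cap{\uparrow}w$ such that $N_1,\dots,N_j$ vanish on ${\uparrow}v$. This is clear for $j=0$. For $j>0$, exactly one of $N_j$ and $N_j+\Phi_{j-1}$ vanishes on ${\uparrow}w$. Thus $\Phi_{j-1}$ contains some $u\ge w$, and the induction hypothesis gives a $v\geq u$. On ${\uparrow}v$ the sets $N_j$ and $N_j+\Phi_{j-1}$ coincide, so $N_j$ vanishes there.

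(2) Within ${\uparrow}r$ we have $\Diamond q=\{r,v\}$, $Y=\{v\}$ and $\Phi_0=\{r\}$. The operator $\Diamond$ fixes every subset of $\{r\}$. Hence $\Phi_j=N_j+N_j+\Phi_{j-1}=\{r\}$ for all $j$. ∎

A *coloured tree* is a tree model whose states have colours $1,\dots,4$, such that the children of each state have exactly the three colours other than its own. Unravelling with repeated successors shows that every state of every model is bisimilar to the root of a coloured tree.

**Lemma 4.** Let $O\in\{\mathsf{EX},\mathsf{AF},\mathsf{EU},\mathsf{AU}\}$. There is a fixed system $\mathrm{Dis}(x,y)$ over $O$, $x$, $y$ and fresh atoms with the following properties.

1. At every state where $\mathrm{Dis}(x,y)$ holds, $x$ and $y$ are not both true.
2. If $x$ and $y$ are disjoint in a coloured tree, then the fresh atoms can be interpreted so that $\mathrm{Dis}(x,y)$ holds at all states.

*Proof.* For $\mathsf{EX}$ take $x=\mathsf{AX}\,b$ and $y=\mathsf{AX}\,\neg b$. Totality gives (1). For (2), make $b$ true on the children of $x$-states, false on the children of $y$-states, and non-constant on the children of every other state.

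Otherwise let $O(z,b)$ denote $\mathsf{AF}\,b$, $z\,\mathsf{EU}\,b$ or $z\,\mathsf{AU}\,b$. Take the equations $x=x_1+\dots+x_4$ and $y=y_1+\dots+y_4$, and for all $i,j$ the equations
$$x_i+b_{ij}=O(x_i,b_{ij}),\qquad y_j+\neg b_{ij}=O(y_j,\neg b_{ij}).$$

(1) The formula $O(z,b)$ is true wherever $b$ is. So $b_{ij}$ excludes $x_i$, and $\neg b_{ij}$ excludes $y_j$. If $x$ and $y$ were both true, then some $x_i$ and some $y_j$ would both be true.

(2) Let $x_i$ and $y_i$ be the parts of $x$ and $y$ of colour $i$. Define $b=b_{ij}$ from the root downwards. It is false on $x_i$ and true on $y_j$. At any other state it is true if the parent is in $x_i$, false if the parent is in $y_j$, and otherwise copied from the parent (arbitrary at the root).

A child never has the colour of its parent, so all children of $x_i$-states satisfy $b$. Hence $x_i\cup b\subseteq O(x_i,b)$. For the two until operators the converse inclusion is trivial. For $\mathsf{AF}$, consider a state outside $x_i\cup b$. It is also outside $y_j$, and it starts a path whose later states avoid the colours $i$ and $j$. On this path $b$ stays false. Thus $O(x_i,b)=x_i\cup b=x_i+b$. The second equation is symmetric. ∎

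A truth value $z$ equals $\alpha\land\beta$ iff at most one of $z$, $z+\alpha$ and $z+\beta$ is true. Let $\theta$ be a state formula in which $\land$ joins only state formulas. Replace each conjunction $\alpha\land\beta$, innermost first, by a fresh atom $z$, and record the systems
$$\mathrm{Dis}(z,z+\alpha),\qquad \mathrm{Dis}(z,z+\beta),\qquad \mathrm{Dis}(z+\alpha,z+\beta).$$
Let $\theta'$ be the affine formula that remains. The recorded systems and the equation $\theta'=\top$ form a system $\mathrm{Eq}(\theta)$ of polynomial size. Lemma 4 gives two properties.

- **(E1)** At every state where $\mathrm{Eq}(\theta)$ holds, $\theta'$ is true and each atom $z$ has the value of the conjunction it replaced.
- **(E2)** If $\theta$ holds at all states of a coloured tree, then the fresh atoms can be interpreted so that $\mathrm{Eq}(\theta)$ holds at all states.

**Theorem 5.** Consider a fragment of CTL or CTL\* that provides $\mathsf{EF}$ and one of $\mathsf{EX},\mathsf{AF},\mathsf{EU},\mathsf{AU}$. Let $\varphi$ be a state formula of this fragment in which $\land$ joins only state formulas. Then an equisatisfiable affine formula of the same fragment can be computed in polynomial time.

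*Proof.* Let $q$ be a fresh atom, and let $N_1,\dots,N_m$ be the equations of $\mathrm{Eq}(q\to\varphi)$. Output $\Phi_m$ with $\Diamond=\mathsf{EF}$.

Suppose $\Phi_m$ is satisfiable. By Lemma 3(1), the equations hold at all states reachable from some $q$-state $v$. By (E1) and induction on subformulas, $\varphi$ holds at $v$.

Conversely, let $\varphi$ hold at the root $v$ of a coloured tree. Make $q$ true only at $v$ and apply (E2). Add a new state $r$ with the single successor $v$ and with $q$ false. By Lemma 3(2), $\Phi_m$ holds at $r$. ∎

Since $\mathsf{EF}\alpha\equiv\top\,\mathsf{EU}\,\alpha$, Theorems 1 and 5 give EXPTIME-hardness for each of the sets $\{\mathsf{EU}\}$, $\{\mathsf{EF},\mathsf{EX}\}$ and $\{\mathsf{EF},\mathsf{EG}\}$.

### 3.2 The Remaining Operators: Until AU, Globally EG, and Future EF

Theorem 5 does not apply to these three operators on their own. The operator $\mathsf{AU}$ cannot express $\mathsf{EF}$, but it can express reachability inside a region without infinite paths. That suffices for EXPTIME-hardness (Theorem 9).

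The operator $\mathsf{EG}$ is the most delicate case, because two $\mathsf{EG}$-formulas may be witnessed by different paths. We construct many disjoint sets that a path can visit in only one order. On disjoint sets $\oplus$ acts as union, and PSPACE-hardness follows with a single atom (Theorem 10). For $\mathsf{EF}$, Lemma 3 allows a direct PSPACE-hardness proof (Theorem 11).

*Proof of Theorem 2.* The upper bounds are in Theorem 1. Every set in case 2 contains $\mathsf{EF}$ or $\mathsf{EG}$. Every set in case 3 contains one of $\{\mathsf{EU}\}$, $\{\mathsf{AU}\}$, $\{\mathsf{EF},\mathsf{EX}\}$, $\{\mathsf{EF},\mathsf{EG}\}$. The lower bounds follow from Section 3.1 and Theorems 9–11, and Theorem 13 removes $\top$. ∎

## 4 Full Branching Time Logic CTL\*

**Theorem 6.** Let $B$ be an affine base. Then $\text{CTL}^*\text{-SAT}(T,B)$ is

1. in P if $T=\emptyset$,
2. PSPACE-complete if $T=\{\mathsf X\}$,
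3. EXPTIME-complete if $T=\{\mathsf F\}$ or $T=\{\mathsf X,\mathsf F\}$, and
4. 2EXPTIME-complete if $\mathsf U\in T$.

In case 1 the quantifiers are vacuous, and the input is a linear equation over $\mathbb F_2$. Case 2 is Theorem 12. The lower bound in case 3 is that of the CTL fragment $\{\mathsf{EF},\mathsf{EG}\}$, and the upper bound in case 4 is in Theorem 1. Theorem 13 removes $\top$. We now prove the two remaining bounds.

### 4.1 Future F and Next X

**Theorem 7.** $\text{CTL}^*\text{-SAT}(\{\mathsf X,\mathsf F\},\{\oplus,\top\})$ is in EXPTIME.

*Proof.* Write the input $\varphi$ with $\mathsf A,\mathsf X,\mathsf F$ only. Replace its subformulas $\mathsf A\psi_1,\dots,\mathsf A\psi_k$, innermost first, by fresh atoms $p_1,\dots,p_k$. Now the $\psi_i$ are free of quantifiers, and $\varphi$ has become a propositional formula $\varphi'$.

We use a game based on the tree models of Emerson and Sistla [5]. In round $s=0,1,\dots$, Builder chooses a valuation of all atoms, and then Pathfinder chooses a direction in $\{0,\dots,k\}$. The first valuation must satisfy $\varphi'$. Builder wins if the sequence of valuations has these properties.

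- **(W1)** Each $\psi_i$ holds at every position where $p_i$ holds.
- **(W2)** If there is a last position $s$ with a nonzero direction $i$, and $p_i$ is false at $s$, then $\psi_i$ is false at $s$.

**Claim 1.** Builder has a winning strategy iff $\varphi$ is satisfiable.

A winning strategy is a labelled tree. By (W1), $p_i$ implies $\mathsf A\psi_i$ in this tree. By (W2), if $p_i$ is false at a node, then the path with directions $i,0,0,\dots$ from that node violates $\psi_i$. So $\varphi$ holds at the root.

Conversely, Builder follows a path in a model of $\varphi$ and announces the true values. On direction $i>0$ she switches to a path from the current state that violates $\psi_i$, if there is one. Otherwise she continues her current path. This proves the claim.

It remains to recognise Builder's winning plays by a small deterministic automaton. The operator $\mathsf X$ distributes over $+$ and commutes with $\mathsf F$, so we push it to the atoms. The *window* $a_s$ consists of the direction at $s$ and the values at $s$ of all $\mathsf X^e p$, for atoms $p$ and $e\le|\varphi|$. An automaton can read the windows with a delay, using polynomially many bits.

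Let $\mathsf F\chi_1,\dots,\mathsf F\chi_m$ be the $\mathsf F$-subformulas of the $\psi_i$, listed from the inside out. Let $\chi_0$ say that the direction is nonzero. As the formulas are affine, we can write
$$\chi_j=\ell_j+\sum_{c\in C_j}\mathsf F\chi_c,\qquad \psi_i=\ell'_i+\sum_{c\in C'_i}\mathsf F\chi_c,$$
where $\ell_j$ and $\ell'_i$ depend only on the current window and $C_j\subseteq\{1,\dots,j-1\}$. Each $\mathsf F\chi_j$ is either constant or true exactly on an interval $[0,t_j]$. Call $s$ a *$j$-change* if $\ell_j(a_s)\ne\ell_j(a_{s+1})$. Let $J_\infty$ be the set of those $j$ that have infinitely many $j$-changes.

**Claim 2.** The values of all $\mathsf F\chi_j$ are determined by $J_\infty$ together with, for each $j\notin J_\infty$, the limit of $\ell_j$ and the last $m+1$ $j$-changes (all of them, if there are fewer). Each $t_j$ is one of these positions, and only their relative order is needed to find it.

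We proceed by induction on $j$. Each summand $\mathsf F\chi_c$ changes at most once. If $j\in J_\infty$, then $\chi_j$ changes infinitely often, and $\mathsf F\chi_j$ is true everywhere.

Otherwise $\chi_j$ has a limit, the sum of the limits of its summands. If it is $1$, then $\mathsf F\chi_j$ is true everywhere. If it is $0$, then $t_j$ is the last change of $\chi_j$, and $\mathsf F\chi_j$ is false everywhere if there is none. The set of changes of $\chi_j$ is the symmetric difference of the set of $j$-changes and the sets $\{t_c\}$, $c\in C_j$. At most $m$ of the $j$-changes are cancelled. Discarding all but the last $m+1$ of them therefore does not affect the maximum. This proves the claim.

After reading $a_0,\dots,a_n$, call a position $s<n$ *marked* if, for some $j$, it is among the last $m+1$ $j$-changes seen so far. There are at most $(m+1)^2$ marks. They cut $[0,n]$ into intervals, each ending at a mark or at $n$. The automaton stores:

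- the window $a_n$;
- the marks in their order, each with its window and the indices $j$ for which it is marked;
- for each interval and each $i$, the set of values that $\ell'_i$ takes at the $p_i$-positions of the interval.

It does not store the positions as numbers. The data have polynomial size and can be updated deterministically. When a mark is dropped, two intervals merge and their sets are united.

For $J\subseteq\{0,\dots,m\}$ we define a *verdict* from the stored data. Run the computation of Claim 2 as if $J=J_\infty$ and no index outside $J$ will change again. The resulting values of the $\mathsf F\chi_j$ are constant on each interval. So we can test (W1) on $[0,n]$. We can also test (W2), because the position in question is the mark $t_0$, and (W2) is vacuous if $\mathsf F\chi_0$ is constant. The verdict is positive if both tests succeed.

For $J=J_\infty$ and all large $n$, the computed values are the true ones. Hence the verdict for $J_\infty$ is eventually always positive if Builder wins, and eventually always negative if she loses.

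Finally we add a latest appearance record [7]. Keep the indices in a list and move those that change to the front. In each step let $h$ be the largest place, before the move, of an index that changes, with $h=0$ if none does. Let $J$ consist of the first $h$ indices. Emit priority $2h$ if the verdict for $J$ is positive, and $2h+1$ otherwise.

Eventually $J_\infty$ occupies the front of the list. From then on $h\le|J_\infty|$, with equality infinitely often, and equality implies $J=J_\infty$. So Builder wins iff the largest priority emitted infinitely often is even.

We obtain a parity game with $N=2^{|\varphi|^{O(1)}}$ vertices and $c=O(|\varphi|)$ priorities. It can be solved in time $N^{O(c)}$ [17]. ∎

### 4.2 Until U

A path formula cannot be named by an atom, so Theorem 5 does not remove conjunctions between path formulas. With $\mathsf U$ we can instead combine values that sit at neighbouring positions.

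**Theorem 8.** $\text{CTL}^*\text{-SAT}(\{\mathsf U\},\{\oplus,\top\})$ is 2EXPTIME-hard.

*Proof.* We reduce from satisfiability for CTL\*. Let $\varphi$ be written with $\neg,\land,\mathsf X,\mathsf U,\mathsf A$. Replace each $\mathsf A\psi$, innermost first, by a fresh atom $p_\psi$, and let $\varphi'$ be the propositional result. The atoms of $\varphi$ and the $p_\psi$ are the *data atoms*. Put $n=|\varphi|+2$ and take fresh atoms $m_0,\dots,m_{n-1}$.

A path is *blocked* if it is a sequence of blocks, each consisting of $n$ nonempty finite phases numbered $0,\dots,n-1$, where $m_j$ holds exactly in the phases numbered $j$ and the data atoms are constant on each block. Its *projection* has one position for each block.

Define $[\alpha]_j=(\alpha\,\mathsf U\,\neg m_j)+\neg m_j$. Translate the quantifier-free formulas $\psi$ by $p^j=p$, $(\neg\psi)^j=\neg\psi^j$, and
$$\begin{aligned}
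(\psi\land\chi)^j&=[\psi^j]_j\ \mathsf U\ [\chi^{j+1}]_{j+1},\\
(\psi\,\mathsf U\,\chi)^j&=\big(\neg[\neg\psi^j]_j\big)\ \mathsf U\ [\chi^j]_j,\\
(\mathsf X\psi)^j&=m_j\ \mathsf U\ \big[\neg m_j\ \mathsf U\ [\psi^j]_j\big]_{j+1}.
\end{aligned}$$
No subformula is duplicated. Hence $\psi^0$ is affine, has polynomial size, and uses only indices below $n$.

**Claim 3.** On a blocked path, $\psi^j$ holds in phase $j$ of block $i$ iff $\psi$ holds at position $i$ of the projection.

Formulas without $\mathsf X$ are invariant under stuttering, so we may assume that each phase is a single position. Then $m_j$ never holds twice in a row. Thus $\alpha\,\mathsf U\,\neg m_j$ is equivalent to $\alpha\lor\neg m_j$, and $[\alpha]_j$ to $\alpha\land m_j$.

Now use induction on $\psi$, evaluating in phase $j$. The first translation holds iff $\psi^j$ holds now and $\chi^{j+1}$ holds at the next position. The second ignores all phases other than $j$. The third steps to phase $j+1$ and from there reads $\psi^j$ in phase $j$ of the next block. This proves the claim.

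Let $\theta$ say that exactly one $m_j$ is true and that, for all data literals $\lambda$ and all $\psi$,
$$\begin{aligned}
m_j\land\lambda&\to(m_j\land\lambda)\ \mathsf{AU}\ (m_{j+1}\land\lambda)\qquad(j<n-1),\\
m_{n-1}\land\lambda&\to(m_{n-1}\land\lambda)\ \mathsf{AU}\ m_0,\\
m_0&\to(p_\psi\leftrightarrow\mathsf A\psi^0).
\end{aligned}$$
Put $\hat\varphi=m_0\land\varphi'\land\mathsf{AG}\,\theta$. A model of $\varphi$ gives a model of $\hat\varphi$ when each state is replaced by a chain of $n$ states.

Conversely, let $\hat\varphi$ hold at $v$. Every path from a reachable $m_0$-state is blocked. Form a model $K'$ on these states, with an edge from $u$ to $u'$ if some path from $u$ starts its second block in $u'$. The projections of the paths from $u$ are exactly the label sequences of the paths of $K'$ from $u$. By Claim 3, $p_\psi\leftrightarrow\mathsf A\psi$ holds throughout $K'$. So $\varphi$ holds at $v$ in $K'$.

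In $\hat\varphi$, conjunction joins only state formulas. Theorem 5 completes the reduction. ∎

## 5 Conclusion

Theorems 2 and 6 supply the two clones missing from the classification of [14]. Two affine formulas are equivalent iff their sum is unsatisfiable, so the same bounds hold for equivalence.

The results also bear on the comparison of CTL operators by *sat-strength* proposed in [10], which places $\mathsf{EG}$ below $\mathsf{EX}$. Over $\oplus$ the order is reversed, unless P = PSPACE: $\mathsf{EX}$ is tractable and $\mathsf{EG}$ is PSPACE-complete.

The proof of Theorem 5 uses nothing about the other operators of the fragment except invariance under bisimulation. It therefore applies to every extension of these fragments by such operators.

We have not treated the fragments of CTL\* without path quantifiers. Nor have we classified the fragments that lack both $\top$ and the dual operators. A natural next case is $\mathsf{EG}$ with $\oplus$ alone and without $\mathsf{AF}$.

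## 6 Appendix

### 6.1 AU

**Theorem 9.** $\text{CTL-SAT}(\{\mathsf{AU}\},\{\oplus,\top\})$ is EXPTIME-hard.

*Proof.* The fragment provides $\mathsf{ER}$ and $\mathsf{EG}\alpha\equiv0\,\mathsf{ER}\,\alpha$. For a fresh atom $g$ put
$$V=g+\mathsf{EG}\,g,\qquad \Diamond N=\mathsf{EG}\,g+(N\,\mathsf{ER}\,g).$$
The set $V$ consists of the $g$-states that start no infinite $g$-path. A successor of a $V$-state is in $V$ as soon as it satisfies $g$. The formula $\Diamond N$ is false outside $V$, and on $V$ it says that $N$ is reachable inside $V$. So Lemma 3 applies to $V$ ordered by reachability inside $V$.

As in [6], we simulate an alternating machine $M$ with polynomial space [3]. All its computations terminate, and each non-halting configuration has two successors, numbered $0$ and $1$. Encode configurations by atoms $c_1,\dots,c_n$. Take propositional formulas $\mathit{init},\mathit{halt},\mathit{rej},\mathit{univ}$ with their obvious meaning, and $\mathit{next}_{b,i}$ for bit $i$ of successor $b$.

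Use further atoms $q,r_0,r_1,\mathit{mv}$, and put $\Sigma=g+((r_0+r_1)\,\mathsf{ER}\,g)$. Note that $\Sigma\subseteq g$ in every model. For propositional $\psi$ write $\Box_k\psi$ for $r_k\,\mathsf{AU}\,y_{k,\psi}$, with a fresh atom $y_{k,\psi}$. Let $\theta$ be the conjunction, over $k,b,\beta\in\{0,1\}$ and $i\le n$, of:

1. $\neg(r_0\land r_1)$ and $q\to r_0\land\mathit{init}$;
2. $r_k\to\neg\mathit{rej}\land(g\,\mathsf{AU}\,\Sigma)$;
3. $r_k\land\neg\mathit{halt}\land(\mathit{next}_{b,i}=\beta)\to\Box_k(\mathit{mv}=b\to c_i=\beta)$;
4. $r_k\land\neg\mathit{halt}\land\mathit{univ}\to\neg\Box_k(\mathit{mv}=b)$;
5. $y_{k,\psi}\leftrightarrow r_{1-k}\land\psi$, for each $y_{k,\psi}$ used.

Output $\Phi_m$ for the equations of $\mathrm{Eq}(\theta)$ with $O=\mathsf{AU}$.

Suppose $\Phi_m$ is satisfiable. Then the equations hold on ${\uparrow}v\subseteq V$ for some $q$-state $v$. No conjunction of $\theta$ lies inside a temporal operator, so $\theta$ holds on ${\uparrow}v$ by (E1).

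Let $w\in{\uparrow}v$ satisfy $r_k$. Then $\Sigma$ is false at $w$. By (2), all successors of $w$ satisfy $g\,\mathsf{AU}\,\Sigma$, hence $g$, and so they lie in ${\uparrow}v$. Every path from $w$ therefore has a first state without $r_k$, and this state is in ${\uparrow}v$. Call these states the *steps* of $w$. By (5), $\Box_k\psi$ says at $w$ that all steps satisfy $r_{1-k}\land\psi$.

If $w$ is not halting, then by (3) each step carries the successor configuration named by its bit $\mathit{mv}$. If $w$ is also universal, then by (4) both successors occur. No rejecting configuration occurs. Since all computations terminate, $M$ accepts.

Conversely, label an accepting computation tree with $g$ and alternately with $r_0$ and $r_1$, and interpret $\mathit{mv}$ and the $y_{k,\psi}$ as intended. Let every leaf lead to a state where only $g$ holds, and let that state lead to a loop where no atom holds. The former state is the only one in $\Sigma$. With $q$ true only at the root, $\theta$ holds everywhere. Pass to a coloured tree, apply (E2), add a new root satisfying only $g$, and apply Lemma 3(2). ∎

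### 6.2 EG

**Theorem 10.** $\text{CTL-SAT}(\{\mathsf{EG}\},\{\oplus,\top\})$ is PSPACE-hard, even for formulas with one atom.

*Proof.* We use the following observation. Suppose every state of $\Omega$ has a successor in $\Omega$, and $Z$ is disjoint from $\Omega$. Then $\mathsf{EG}(Z+\Omega)+\Omega$ is the set of $Z$-states from which some path stays in $Z$ forever or until it enters $\Omega$.

Put $\Omega_0=\mathsf{EG}\,p$ and $\Omega_1=\mathsf{EG}\,\neg p$, and define
$$Z_0=\neg(\Omega_0+\Omega_1),\qquad Z_{k+1}=\mathsf{EG}(Z_k+\Omega_{k\bmod2})+\Omega_{k\bmod2},\qquad S_k=Z_k+Z_{k+1}.$$
These formulas have size $O(k)$, and $Z_0\supseteq Z_1\supseteq\cdots$. So the $S_k$ are pairwise disjoint.

By induction on $k$, a $Z_0$-state with a successor in $Z_k$ is itself in $Z_k$. Hence an edge from $S_k$ to $S_l$ forces $l\le k$. An infinite path inside $Z_0$ lies in every $Z_k$, so it meets no $S_k$. It follows that every state of $D=\Omega_0+S_1$ has a successor in $D$. For a subset $J$ of finitely many $S_k$ with $k\geq2$, the formula
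$$\mathrm{Reach}(J)=\mathsf{EG}(J+D)+D$$
thus defines the $J$-states from which a path runs through $J$ into $D$.

We reduce from QBF. Add the clauses $x_i\lor\neg x_i$ to the given instance. We use a list of $M$ *classes*
$$G_1,\dots,G_m,\quad C_0,\quad C_{x_1},C_{\neg x_1},\ \dots,\ C_{x_n},C_{\neg x_n},$$
where $m$ is fixed below and the $h$-th class is $S_{2(M-h)+4}$. No edge leads backwards in this list. For a subset $H$ of one class and a subset $J$ of later classes, put
$$\mathrm{Av}(H,J)=H+\mathrm{Reach}(H+J)+\mathrm{Reach}(J).$$
This is the set of $H$-states from which no path runs through $H$, then through zero or more states of $J$, and then into $D$. If a state is in $\mathrm{Av}(H,J)$, so are its successors in $H$.

The *levels* are $\Lambda_0=C_0$ and $\Lambda_i=C_{x_i}+C_{\neg x_i}$. Write $\Lambda$, $\Lambda_{<i}$ and $\Lambda_{>i}$ for the corresponding sums of levels. For a literal $\lambda$ of $x_i$ put $J_\lambda=C_\lambda+\Lambda_{>i}$. The *stuck sets* of a class $C$ on level $i-1<n$ are

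- $\mathrm{Av}(C,J_{x_i})$ and $\mathrm{Av}(C,J_{\neg x_i})$, if $x_i$ is universal;
- $\mathrm{Av}(\mathrm{Av}(C,J_{x_i}),J_{\neg x_i})$, if $x_i$ is existential.

The *forbidden sets* $F_1,\dots,F_m$ are

- $\Lambda_{<i}+H+\Lambda_{>i}$, for each stuck set $H$ on level $i$;
- $\Lambda+\sum_{\lambda\in\gamma}C_\lambda$, for each clause $\gamma$. This is $\Lambda$ without the classes of the literals in $\gamma$.

Let $P_h$ be the sum of all classes after $G_h$ except the first of them. Put
$$H_h=\mathrm{Av}\big(\mathrm{Av}(G_h,\ G_{h+1}+\dots+G_m+F_h),\ P_h\big),$$
$$\Phi=\mathrm{Reach}(H_1+\dots+H_m+\Lambda)+\mathrm{Reach}(H_2+\dots+H_m+\Lambda).$$
The nesting depth of $\mathrm{Av}$ is constant, so $\Phi$ has polynomial size.

**Claim 4.** If $\Phi$ is satisfiable, then the instance is true.

A state of $\Phi$ lies in $H_1$ and starts a path through the $H_h$ and $\Lambda$ into $D$. By the outer $\mathrm{Av}$ in $H_h$, this path enters the next class when it leaves $G_h$. So it visits $G_1,\dots,G_m$ and then a state $w_0\in C_0$. By the inner $\mathrm{Av}$, no path from $w_0$ runs through a forbidden set into $D$.

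We build a strategy tree. At depth $i-1$ we maintain a path from $w_0$ that visits exactly one class on each level up to $i-1$. It ends at its first state $w_{i-1}$ in a class $C$ of level $i-1$, and it can be continued through $C$ and $\Lambda_{>i-1}$ into $D$.

If $w_{i-1}$ were in a stuck set $H$, this continuation would stay in $H$ while in $C$. The whole path would then run through a forbidden set. So $w_{i-1}$ has a continuation through $C$ and $J_\lambda$ into $D$. This holds for both literals $\lambda$ of $x_i$ if $x_i$ is universal, and for one of them otherwise. The forbidden set of the clause $x_i\lor\neg x_i$ forces the continuation to visit $C_\lambda$. Choose $\lambda$, and let $w_i$ be the first state of the continuation in $C_\lambda$.

At depth $n$ we have a path into $D$ that visits exactly $C_0$ and the classes of the chosen literals. It does not run through the forbidden set of any clause, so every clause contains a chosen literal. This proves the claim.

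**Claim 5.** If the instance is true, then $\Phi$ is satisfiable.

Take two states with self-loops, $o_0$ with $p$ and $o_1$ without $p$. Add states $s_1,\dots,s_{2M+2}$. The state $s_k$ satisfies $p$ iff $k$ is even. It has an edge to $o_{(k-1)\bmod 2}$ and, if $k>1$, an edge to $s_{k-1}$.

The *main states* are a chain $u_1,\dots,u_m$ followed by a strategy tree. The state $u_h$ is meant for $G_h$, the root for $C_0$, and a node choosing $\lambda$ for $C_\lambda$. A main state meant for $S_{2l}$ satisfies $p$ and has additional edges to $o_1$ and $s_{2l-1}$. The leaves also have an edge to $s_1$.

Only $o_0$ and $o_1$ start a path on which $p$ is constant, so all other states lie in $Z_0$. Clearly $s_1\in S_1$. A $Z_0$-state lies in $S_k$ if it has successors in $S_{k-1}$ and $\Omega_{(k-1)\bmod2}$, but none in $Z_k$ or $\Omega_{k\bmod2}$. By induction, $s_k\in S_k$, and each main state lies in its intended class.

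The states $o_1$ and $s_{2l-1}$ with $l\ge2$ belong neither to a class nor to $D$. So a path from a main state through classes into $D$ must follow main states down to a leaf. Hence no main state is stuck, no branch lies in a forbidden set, and $u_h\in H_h$ for all $h$. Thus $\Phi$ holds at $u_1$. ∎

### 6.3 EF

**Theorem 11.** $\text{CTL-SAT}(\{\mathsf{EF}\},\{\oplus,\top\})$ is PSPACE-hard.

*Proof.* Let $\Diamond=\mathsf{EF}$, and write $\alpha\sqsubseteq\beta$ for the equation $\Diamond\beta=\Diamond(\alpha+\Diamond\beta)$. At a state where it holds, $\alpha$ implies $\Diamond\beta$. Conversely, it holds everywhere if $\alpha\subseteq\Diamond\beta$ and $\alpha\cap\beta=\emptyset$.

We reduce from QBF, spanning a strategy tree as Ladner [11] does. For each literal $\lambda$, with complement $\bar\lambda$, take atoms $k_\lambda,a_\lambda,a'_\lambda$ and put $z_\lambda=\Diamond a_\lambda+\Diamond a'_\lambda$. The system consists of:

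1. $\Diamond k_{\bar\lambda}\sqsubseteq a_\lambda$ and $\Diamond k_{\bar\lambda}\sqsubseteq a'_\lambda$, for all $\lambda$.
2. $\alpha\sqsubseteq z_{x_i}$ and $\alpha\sqsubseteq z_{\neg x_i}$ if $x_i$ is universal, and $\alpha\sqsubseteq z_{x_i}+z_{\neg x_i}$ otherwise. Here $\alpha=q$ for $i=1$. For $i>1$, $\alpha$ ranges over $z_{x_{i-1}}$ and $z_{\neg x_{i-1}}$.
3. $z_\lambda\sqsubseteq\sum_{\mu\in\gamma}k_\mu$, for both literals $\lambda$ of $x_n$ and all clauses $\gamma$.

Output $\Phi_m$ for this system.

Suppose the system holds at all states reachable from a $q$-state. By (1), no $k_{\bar\lambda}$-state is reachable from a $z_\lambda$-state. The equations (2) span a tree of choices. By (3), the last state of each branch reaches a $k_\mu$-state for some literal $\mu$ of each clause. This $\mu$ is not the complement of a chosen literal, so it was chosen.

Conversely, take a strategy tree with $q$ true only at the root. For each literal $\mu$ add a state $\kappa_\mu$, the only state with $k_\mu$, and give it an edge to a new state $\sigma_\mu$ with a self-loop. Each tree node gets an edge to $\kappa_\mu$ for every $\mu$ that its partial assignment does not falsify. Let $a'_\lambda=\{\sigma_{\bar\lambda}\}$, and let $a_\lambda$ contain in addition the nodes that choose $\lambda$.

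All proper ancestors of these nodes have an edge to $\kappa_{\bar\lambda}$. So $z_\lambda$ is exactly the set of nodes that choose $\lambda$. Every equation $\alpha\sqsubseteq\beta$ now satisfies $\alpha\subseteq\Diamond\beta$ and $\alpha\cap\beta=\emptyset$. Add a new root and apply Lemma 3(2). ∎

### 6.4 X

**Theorem 12.** $\text{CTL}^*\text{-SAT}(\{\mathsf X\},\{\oplus,\top\})$ is PSPACE-complete.

*Proof.* For the upper bound, let $d$ be the $\mathsf X$-depth of the input, and stop the game of Theorem 7 after round $d$. Require (W1) and (W2) for $p_i$ only at positions $s$ where $s$ plus the $\mathsf X$-depth of the subformula named by $p_i$ is at most $d$. Only these values affect the truth of the input at the root, so Claim 1 remains valid. The game is decided in alternating polynomial time, hence in PSPACE [3].

For the lower bound we reduce from $\text{CTL-SAT}(\{\mathsf{EX}\},\{\land,\neg\})$. For state formulas $\alpha,\beta$ put
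$$\kappa_j(\alpha,\beta)=\mathsf A(\alpha+\mathsf X^j\beta)+\mathsf A\mathsf X^j\beta .$$
This formula is false where $\alpha$ is false, and equals $\mathsf A\mathsf X^j\neg\beta+\mathsf A\mathsf X^j\beta$ where $\alpha$ is true. So it says that $\alpha$ holds and that $\beta$ is constant on the states reached in exactly $j$ steps. It contains $\alpha$ only once.

Fix a fresh atom $u$, and call a state *split* if $u$ takes both values on its successors. Then $\alpha^\circ=\alpha+\kappa_1(\alpha,u)$ defines the split states that satisfy $\alpha$. Put $\delta_0=\kappa_1(\top,u)$ and $\delta_{i+1}=\kappa_1(\mathsf{EX}\,\delta_i,u)$.

Given $\varphi$ of depth $d$, take the system $\mathrm{Eq}(q\to\varphi)$ with $O=\mathsf{EX}$, and add the equation $\mathsf{AX}\,\top^\circ=\top$. Start with $\Psi=\mathsf{EX}\,\delta_d$. For each equation $N$ and each $j=1,\dots,d+1$, replace $\Psi$ by $\kappa_j(\Psi,N^\circ)$. Output $\Psi+\kappa_1(\Psi,q^\circ)$, which has polynomial size.

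Suppose the output holds at $r$. For each $j=1,\dots,d+1$, the formula $\mathsf{EX}\,\delta_d$ provides an unsplit state $j$ steps from $r$. Each $N^\circ$ is false there, hence false at all states $j$ steps from $r$. So the equations hold at all split states among them.

Moreover, $q^\circ$ is not constant on the successors of $r$, so some split successor $v$ satisfies $q$. By the added equation, all states within $d$ steps of $v$ are split and satisfy the system. By (E1), $\varphi$ holds at $v$.

Conversely, take a coloured tree with $\varphi$ and $q$ at the root and $q$ false elsewhere. Apply (E2), and choose $u$ so that all states are split. Add a state $r$ whose successors are the root and a new state with only a self-loop. The output holds at $r$. ∎

### 6.5 The Constant ⊤

**Theorem 13.** All lower bounds of Theorems 2 and 6 hold without $\top$.

*Proof.* It suffices to treat the minimal sets of operators. In the last two cases we replace $\top$ by an atom, an idea that goes back to Lewis [12].

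*Unary operators.* For a unary operator or path quantifier $O$ with dual $\bar O$, we have $O(\top+\alpha)\equiv\top+\bar O\alpha$. So every affine formula can be rewritten as $\psi$ or $\top+\psi$, where $\psi$ does not contain $\top$. In the second case the formula holds in the model with all atoms false, and we output a single atom. In the first case we output $\psi$.

*The operators $\mathsf{EU}$ and $\mathsf U$.* Here the reduction outputs a formula $\Phi_m$ with $\Diamond\alpha=\top\,\mathsf{EU}\,\alpha$. Replace every $\top$ by $\tau=0\,\mathsf{AR}\,t\equiv\mathsf{AG}\,t$, for a fresh atom $t$. At a state with $\tau$, all reachable states satisfy $\tau$, and the formula keeps its old value. At a state without $\tau$, each $\Diamond\alpha$ has the value of $\alpha$. Then $\Phi_0$ is false there, and so is every $\Phi_j$. Since $t$ can be made true everywhere, satisfiability is unchanged.

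*The operator $\mathsf{AU}$.* In Theorem 9, the formulas $V$, $\Diamond N$, $\Sigma$ and $\Box_k\psi$ need no $\top$. Replace $\top$ in the equations by a fresh atom $t$, and add the equation $t=V$. In the intended model we make $t$ true everywhere, and the new equation holds on ${\uparrow}v$.

Conversely, the new equation forces $t$ on ${\uparrow}v$. Inside a temporal operator, $t$ occurs only in the terms $\neg b_{ij}$ of Lemma 4. The proof of Lemma 4(1) uses their value only at the state under consideration. So (E1) still holds on ${\uparrow}v$, and the rest of the proof is unchanged. ∎
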